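\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newcommand{\mbbE}{\mathbb{E}}
\newcommand{\mbbR}{\mathbb{R}}
\newcommand{\mcC}{\mathcal{C}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exm}[thm]{Example}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of the equilibrium theorem for\\ Cox process Hotelling games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a Cox process Hotelling game, $N$ players choose the intensities of independent Poisson processes on a Polish space, each within a budget, and are paid the measure of their Voronoi cells. Anantharam and Baccelli gave a criterion for such a game to have a Nash equilibrium, and stated that the equilibrium is then unique, pure, and proportional to the budgets. We give a short proof based on a sum-of-squares identity. Under their hypotheses alone, it establishes the criterion and finds all equilibria, pure or randomized. The proportional equilibrium is unique up to replacing an intensity by another with the same mass on balls, a change that affects no payoff. This is literal uniqueness for subsets of $\mbbR^n$, for doubling measures, and for homogeneous spaces. We show by an example that literal uniqueness is false in general, so the qualification cannot be removed.
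\end{abstract}

\noindent
{\bf Classification}: 60G55; 91A06; 91A60

\section{Introduction}

\subsection{Informal problem formulation}

Consumers are spread over a metric space $D$ according to a measure $\eta$. Each of $N \ge 2$ players has a budget to distribute over $D$, and receives a Poisson process of sites with the resulting intensity. Every consumer goes to the nearest site, and every player wants to attract as many consumers as possible on average.

This game is due to Anantharam and Baccelli \cite{AB}. Their main result, \cite[Thm.~18]{AB}, makes two assertions. The first is that a Nash equilibrium exists precisely when a certain variational inequality has a solution $f$, and that dividing $f$ among the players in proportion to their budgets then gives an equilibrium. The second is that there is no other equilibrium, even in randomized strategies.

We prove the first assertion exactly as stated. The second needs a correction. Payoffs depend on an intensity only through the masses that it gives to balls, and in a general metric space these masses do not determine it. We prove, with no added hypothesis, that this is the only source of non-uniqueness. Thus the second assertion always holds once such duplicate actions are identified, and we obtain it literally in every game in which it is true. We also construct a game in which it is not.

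The idea of the proof is as follows. Completing a square shows that a player who uses her share of $f$ earns at least her proportional share of the market, whatever the others do. She earns strictly more unless the total intensity agrees with $f$ on balls. On the other hand, at any equilibrium we can let each player in turn deviate to her share of one common intensity, and add the $N$ equilibrium inequalities. This single sum gives purity, proportionality and uniqueness together, and it also gives the necessity of the criterion.

\subsection{Literature survey}

The only earlier proof known to us is the one in \cite{AB}; our references and comments concern the arXiv version of August 2020. That proof starts from strict concavity of each player's value in her own action. It then treats purity, uniqueness, proportionality and the criterion in successive theorems, the first three for two players and then for $N$. From \cite{AB} we take the formula for the value and the conservation law, both reproved in Lemma~\ref{lem:value}. The use of convexity of the exponential, and the idea of comparing each player's value with her proportional share, also come from there.

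We do not use strict concavity, which can fail even on a subset of the line (Example~\ref{exm:concave}). We also account for the change in the total intensity caused by a deviation, whereas the proof of \cite[Thm.~18]{AB} holds the total intensity fixed.

The general devices in our argument are well known. Lemma~\ref{lem:square} is a monotonicity property of the kind that Rosen \cite{Rosen} used to prove uniqueness. In the language of Hofbauer and Sandholm \cite{HS}, it says that an associated population game is stable, and \eqref{eq:secure} is the global evolutionary stability of its equilibrium. Adding the players' equilibrium inequalities goes back to Nikaid\^o and Isoda \cite{NI}. Averaging by means of convexity in the opponents' actions appears in the socially concave games of Even-Dar, Mansour and Nadav \cite{EMN}. The limit along a segment that ends our proof is Minty's device \cite{Minty}.

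Davies \cite{Davies} discovered that distinct measures on a compact metric space can agree on all balls, and our counterexample is built on his. In the positive direction we use an averaging argument of Christensen \cite{Chr}. Neither is needed for the main theorem.

\subsection{Notational conventions}

$B(y,r)$ is the closed ball with center $y$ and radius $r$. As in \cite{AB}, we put $B(y \to x) := B(y,d(x,y))$. The measure with density $f$ with respect to $\eta$ is $f\eta$, and densities that agree $\eta$-a.e.\ are regarded as equal.

\subsection{Structure of the paper}

Section~\ref{sec:game} defines the game. Section~\ref{sec:lemmas} contains two lemmas, from which Section~\ref{subsec:main} derives the main theorem. The rest of Section~\ref{sec:general}, together with the appendix, discusses in which spaces uniqueness holds literally.

\section{Cox process Hotelling games} \label{sec:game}

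\subsection{The base measure}

Let $(D,d)$ be a complete separable metric space. The open Voronoi cell $W_\Phi(x)$ of a point $x$ of a finite configuration $\Phi$ is the set of points of $D$ strictly closer to $x$ than to any other point of $\Phi$. We fix a finite, nonzero, diffuse Borel measure $\eta$ on $D$. Following \cite{AB}, we assume that $\eta$ is \emph{non-conflicting}: almost surely, a Poisson process with intensity $\eta$ either is empty or has open Voronoi cells covering $\eta$-almost all of $D$.

\subsection{$N$-player games and their Nash equilibria}

Fix $N \ge 2$ and budgets $\rho_1,\ldots,\rho_N>0$. Let $\rho := \sum_i \rho_i$, let $p_i := \rho_i/\rho$, and let
\[
\mcC := \Big\{ f \in L^1(\eta) : f \ge 0,\ \int_D f \, d\eta = \rho \Big\}.
\]
An action of player $i$ is a nonnegative density of integral $\rho_i$. We write it as $p_i g_i$, and call $g_i \in \mcC$ its \emph{shape}. Given the shapes, let $\Phi_1,\ldots,\Phi_N$ be independent Poisson processes with intensities $p_i g_i \eta$, and let $\Phi := \sum_i \Phi_i$. The value of player $i$ is
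\[
V_i(g_1,\ldots,g_N) := \mbbE \Big[ \sum_{x \in \Phi_i} \eta(W_\Phi(x)) \Big].
\]

A randomized strategy is a random shape $g$, where $\mcC$ has the Borel $\sigma$-field given by weak convergence of the measures $g\eta$. The mean of the random measure $g\eta$ has mass $\rho$ and vanishes on $\eta$-null sets. It therefore has a density in $\mcC$, which we denote by $\mbbE[g]$.

\begin{defi}
Independent random shapes $g_1,\ldots,g_N$ form a \emph{Nash equilibrium} if, for every $i$ and every $g \in \mcC$,
\begin{equation} \label{eq:nash}
\mbbE [V_i(g,(g_j, j \ne i))] \le \mbbE [V_i(g_1,\ldots,g_N)].
\end{equation}
\end{defi}

\section{Supporting lemmas} \label{sec:lemmas}

\subsection{The value and its conservation}

Let $v := \eta(D)(1-e^{-\rho})$. For $f,g \in \mcC$ put
\[
\hat f(x,y) := \int_{B(y \to x)} f \, d\eta,
\qquad
K(g,f) := \int_D \int_D g(x)\, e^{-\hat f(x,y)} \, \eta(dy)\, \eta(dx).
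\]
The map $(f,x,y) \mapsto \hat f(x,y)$ is upper semicontinuous, hence Borel, and it is linear in $f$. The function $K$ is linear in its first argument.

\begin{lem} \label{lem:value}
We have $V_i(g_1,\ldots,g_N) = p_i K(g_i, \sum_j p_j g_j)$, and $K(f,f)=v$ for all $f \in \mcC$. In particular, $\sum_i V_i = v$.
\end{lem}

\begin{proof}
Let $f := \sum_j p_j g_j$, so that $\Phi$ is a simple Poisson process with intensity $f\eta$. A point $y$ lies in $W_\Phi(x)$ exactly when $\Phi-\delta_x$ has no point in $B(y \to x)$. The Mecke equation \cite[Ch.~4]{LP} says that
$\mbbE[\sum_{x \in \Psi} \psi(x,\Psi-\delta_x)] = \int \mbbE[\psi(x,\Psi)]\,\nu(dx)$
for a Poisson process $\Psi$ with intensity $\nu$ and measurable $\psi \ge 0$. Apply it to $\Phi_i$, conditionally on the other processes. Since $\Phi$ misses $B(y \to x)$ with probability $e^{-\hat f(x,y)}$, we get $V_i = p_i K(g_i,f)$.

In the same way, $K(f,f)$ is the expected measure of the union of all the cells of a Poisson process with intensity $f\eta$. The law of this process is absolutely continuous with respect to that of the Poisson process with intensity $\eta$. So the union has measure $\eta(D)$ almost surely on the event that there is a point, and this event has probability $1-e^{-\rho}$.
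\end{proof}

\subsection{Completing the square}

\begin{defi}
For $f,h \in L^1(\eta)$, write $f \sim h$ if, for $\eta$-a.e.\ $y$,
\[
\int_{B(y,r)} f \, d\eta = \int_{B(y,r)} h \, d\eta \quad \mbox{for all } r \ge 0.
\]
\end{defi}

This equivalence relation respects linear combinations. When $D \subseteq \mbbR^n$, for instance, it is simply equality (see the appendix).

\begin{lem} \label{lem:square}
For $f,h \in \mcC$ we have $K(f,h)+K(h,f) \ge 2v$, with equality only if $f \sim h$.
\end{lem}

\begin{proof}
Let $m := (f+h)/2 \in \mcC$. Expanding the square and using Lemma~\ref{lem:value},
\begin{align*}
&\int_D \int_D (f+h)(x) \Big( e^{-\hat f(x,y)/2} - e^{-\hat h(x,y)/2} \Big)^2 \eta(dy)\,\eta(dx) \\
&\qquad = K(f,f)+K(h,f)+K(f,h)+K(h,h)-4K(m,m) \\
&\qquad = K(f,h)+K(h,f)-2v.
\end{align*}
This proves the inequality. If equality holds then, for a.e.\ $y$, the set $G := \{x : \hat f(x,y)=\hat h(x,y)\}$ carries both $f\eta$ and $h\eta$. Fix such a $y$ and a radius $r$. The two measures agree on each ball $B(y \to x)$ with $x \in G \cap B(y,r)$. These balls are concentric, so by monotone convergence the measures agree on their (possibly empty) union. The union lies between $G \cap B(y,r)$ and $B(y,r)$, so the measures agree on $B(y,r)$.
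\end{proof}

\section{General results} \label{sec:general}

\subsection{Existence and structure of the Nash equilibria} \label{subsec:main}

\begin{thm} \label{thm:main}
The game has a Nash equilibrium if and only if some $f \in \mcC$ satisfies
\begin{equation} \label{eq:criterion}
K(g,f) \le K(f,f) \quad \mbox{for all } g \in \mcC.
\end{equation}
Given such an $f$, independent random shapes $g_1,\ldots,g_N$ form a Nash equilibrium if and only if $g_i \sim f$ almost surely for every $i$.

In particular, the pure actions $(\frac{\rho_1}{\rho} f,\ldots,\frac{\rho_N}{\rho} f)$ form a Nash equilibrium. It is the only one, pure or randomized, if and only if no other element of $\mcC$ is equivalent to $f$.
\end{thm}

\begin{proof}
\emph{Step 1: a solution of \eqref{eq:criterion} gives equilibria.}
Condition \eqref{eq:criterion} says that $K(\cdot,f) \le v$ on $\mcC$. By Lemma~\ref{lem:square} it implies that, for all $h \in \mcC$,
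\begin{equation} \label{eq:secure}
K(f,h) \ge v, \quad \mbox{with equality only if } h \sim f.
\end{equation}
So a player $j$ whose shape solves \eqref{eq:criterion} gets at least $p_j v$, whatever the others do. Every shape $g \sim f$ solves \eqref{eq:criterion}, because $K(\cdot,g)=K(\cdot,f)$. If all the players use such shapes, then player $i$ gets at least $p_i v$, and after a deviation she gets at most $v-\sum_{j \ne i} p_j v = p_i v$. Hence they are in equilibrium.

\medskip\noindent
\emph{Step 2: there are no other equilibria.}
Let $g_1,\ldots,g_N$ be any Nash equilibrium. For $g \in \mcC$, let $h_i(g) := p_i g+\sum_{j \ne i} p_j g_j$ be the total density after player $i$ deviates to $g$. Summing \eqref{eq:nash} over $i$ gives
\begin{equation} \label{eq:sum}
\sum_{i=1}^N p_i \, \mbbE[K(g,h_i(g))] \le v \quad \mbox{for all } g \in \mcC.
\end{equation}
If $f$ solves \eqref{eq:criterion}, take $g=f$. Then \eqref{eq:secure} forces $h_i(f) \sim f$ almost surely, for every $i$. With $\Delta := \sum_j p_j(g_j-f)$, this reads $\Delta \sim p_i(g_i-f)$. Summing over $i$ gives $N\Delta \sim \Delta$. Hence $\Delta \sim 0$, and so $g_i \sim f$ for every $i$.

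\medskip\noindent
\emph{Step 3: an equilibrium gives a solution of \eqref{eq:criterion}.}
Again let $g_1,\ldots,g_N$ be any Nash equilibrium, and put
\[
s := \sum_i p_i^2 < 1, \qquad
f := \frac{1}{1-s} \sum_j p_j(1-p_j)\, \mbbE[g_j] \in \mcC.
\]
Then $\sum_i p_i\, \mbbE[h_i(g)] = f+s(g-f)$. Jensen's inequality for the exponential, applied at each $(x,y)$, therefore turns \eqref{eq:sum} into
\[
K(g,f+s(g-f)) \le v \quad \mbox{for all } g \in \mcC.
\]
Fix $g \in \mcC$ and write $f_t := f+t(g-f)$. For $0<t\le 1$, the last inequality applied to $f_t$ gives $K(f_t,f_{st}) \le v = K(f_{st},f_{st})$. Since $t>st$, the affine function $\tau \mapsto K(f_\tau,f_{st})$ is nonincreasing, and so $K(g,f_{st}) \le v$. Letting $t \downarrow 0$, dominated convergence gives $K(g,f) \le v$, which is \eqref{eq:criterion}.
\end{proof}

\begin{rem}
Equivalent shapes are duplicate actions. Indeed, for fixed $y$ the quantity $\hat f(x,y)$ depends on $x$ only through $d(x,y)$. If $g \sim g'$, this distance has the same distribution under $g\eta$ and $g'\eta$ for a.e.\ $y$. So $K(g,\cdot)=K(g',\cdot)$ as well as $K(\cdot,g)=K(\cdot,g')$, and replacing $g$ by $g'$ never changes any player's value. Once these duplicates are identified, Theorem~\ref{thm:main} gives the whole statement of \cite[Thm.~18]{AB}, on every space.
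\end{rem}

\subsection{Spaces on which the equilibrium is unique}

Call $\eta$ \emph{separating} if $f \sim h$ implies $f=h$. By Lemma~\ref{lem:sep} in the appendix, this covers every base measure on a subset of a finite-dimensional normed space, every doubling measure, and every measure invariant under a transitive group of isometries. For separating $\eta$, Theorem~\ref{thm:main} gives \cite[Thm.~18]{AB} with no identification. We also recover \cite[Thms.~11 and 12]{AB}.

\begin{cor}
If $\eta$ is invariant under a transitive group of isometries of $D$, then the constant actions $\rho_i/\eta(D)$ form the unique Nash equilibrium.
\end{cor}

\begin{proof}
Let $f := \rho/\eta(D)$. By invariance, $\int_D e^{-\hat f(x,y)} \eta(dy)$ does not depend on $x$, so \eqref{eq:criterion} holds with equality. Since $\eta$ is separating, Theorem~\ref{thm:main} gives the claim.
\end{proof}

\subsection{Nash equilibria may not be unique}

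In \cite{AB}, uniqueness is deduced from strict concavity of the value \cite[Lemmas~8 and~9]{AB}. This property fails in very simple games.

\begin{exm} \label{exm:concave}
Let $\eta$ be Lebesgue measure on $D=[0,1]\cup[3,4]$, let $N=2$, and let $g_2$ vanish on $[3,4]$. For $x \in [0,1]$, each ball $B(y \to x)$ either contains $[3,4]$ or misses it. Hence $V_2$, and with it $V_1=v-V_2$, stays constant when player 1 rearranges her intensity within $[3,4]$. \hfill $\Box$
\end{exm}

The measure in this example is separating, so uniqueness is not affected. We now show that uniqueness itself can fail. We use the theorem of Davies \cite{Davies}: \emph{there is a compact metric space $(X,d_X)$ with two distinct Borel probability measures $m_+$ and $m_-$ that agree on every closed ball.} We multiply $X$ by a circle to remove ties, and then add a circle of distant consumers to make \eqref{eq:criterion} hold.

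\begin{thm} \label{thm:counter}
There is a compact metric space $D$ with a finite, diffuse, non-conflicting measure $\eta$ such that every game on $(D,\eta)$ with $\rho=1$ has infinitely many Nash equilibria. Some of them are not pure, and some are pure but not proportional.
\end{thm}

\begin{proof}
\emph{Removing ties.}
Scale $X$ to have diameter at most $1$. Let $S := \mbbR/2\mathbb{Z}$, with arc distance $|s-t| \in [0,1]$ and uniform probability measure $\lambda$. Give $Z := X \times S$ the metric $d_X(x,x')+|s-s'|$, and put $\mu_\pm := m_\pm \otimes \lambda$ and $\mu := (\mu_+ + \mu_-)/2$. With balls of negative radius taken to be empty,
\begin{equation} \label{eq:ballsZ}
\mu_\pm\big(B_Z((x,s),r)\big) = \int_{r-1}^{r} m_\pm(B_X(x,\tau))\, d\tau .
\end{equation}
So $\mu_+$, $\mu_-$ and $\mu$ agree on the balls of $Z$, and the mass of a ball is $1$-Lipschitz in its radius. Let $c := 1-e^{-1}$ and
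\[
a(x) := c-\int_Z e^{-\mu(B_Z(y \to (x,s)))}\, \mu(dy).
\]
By rotation invariance this does not depend on $s$. The function $a$ is $1$-Lipschitz, and $|a| \le 1/2$ because the integral lies in $[e^{-1},1]$. For fixed $y$ and for $z$ with law $\mu_\pm$, the distance from $y$ to $z$ has the continuous distribution function $r \mapsto \mu(B_Z(y,r))$. Hence $\mu(B_Z(y \to z))$ is uniform on $[0,1]$, and Fubini's theorem gives $\int_X a \, dm_\pm = 0$.

\medskip\noindent
\emph{Adding consumers.}
The map $r \mapsto r+a(x)r(1-r)$ is a bijection of $[0,1]$ with derivative at least $1/2$. Its inverse $\varphi_x$ therefore satisfies
\[
|\varphi_x(\theta)-\varphi_{x'}(\theta')| \le 2|\theta-\theta'|+\tfrac12 d_X(x,x').
\]
Let $D$ be the disjoint union of $Z$ and $S$. Keep the metric on $Z$, and for $t,t' \in S$ put
\[
d(t,t') := 6|t-t'|^{1/2}, \qquad d(t,(x,s)) := 3+\tfrac12 \varphi_x(|s-t|).
\]
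The distance between points of different parts is $1$-Lipschitz in each point and is at least $3$, while each part has diameter at most $6$. So the triangle inequality holds, and $D$ is a compact metric space. Let $\eta$ equal $\mu$ on $Z$ and $M\lambda$ on $S$, where
\[
\frac1M := \int_0^1 (1-2r)e^{-r}\,dr = \frac3e-1>0.
\]
A sphere of $D$ meets $S$, and each circle $\{x\}\times S$, in at most two points. So all spheres are $\eta$-null. It follows that $\eta$ is diffuse and, by Fubini's theorem, non-conflicting.

For $t \in S$ and $0 \le r \le 1$ we have
\begin{equation} \label{eq:ballsS}
\mu_\pm\big(B(t,3+r/2)\big) = \int_X \big(r+a(x)r(1-r)\big)\, m_\pm(dx) = r.
\end{equation}
By \eqref{eq:ballsZ} and \eqref{eq:ballsS}, the measures $\mu_+$, $\mu_-$ and $\mu$ agree on all balls of $D$. Their densities $f_+$, $f_-$ and $f=1_Z$ with respect to $\eta$ are thus distinct, equivalent elements of $\mcC$.

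\medskip\noindent
\emph{Checking the criterion.}
Here $v=(1+M)c$ and $K(g,f)=\int_D gU\,d\eta$, where
\[
U(w) := \int_D e^{-\mu(B(y \to w))}\,\eta(dy).
\]
If $w=(x,s) \in Z$, then the points $y \in Z$ contribute $c-a(x)$ to $U(w)$. By \eqref{eq:ballsS}, the points $y \in S$ contribute
\[
M\int_0^1 e^{-\varphi_x(\theta)}\,d\theta
= M\int_0^1 e^{-r}\big(1+a(x)(1-2r)\big)\,dr = Mc+a(x).
\]
So $U(w)=v$. If $w \in S$, then $B(y \to w)$ contains $Z$ unless $y \in S$ and $|y-w|<(7/12)^2$. Hence
\[
U(w) \le (1+M)\big(e^{-1}+(7/12)^2 c\big) < 0.6\,(1+M) < v.
\]
Thus $f$ satisfies \eqref{eq:criterion}. By Theorem~\ref{thm:main}, the players are in equilibrium however they choose their shapes, deterministically or at random, from the segment joining $f_+$ to $f_-$.
\end{proof}

\section*{Appendix}
\appendix

\section{Sufficient conditions for $\eta$ to be separating}

For $f \in L^1(\eta)$, $r>0$ and $y$ in the support of $\eta$, let $A_r f(y)$ be the $\eta$-average of $f$ over $B(y,r)$.

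\begin{lem} \label{lem:sep}
The measure $\eta$ is separating in each of the following cases:
\begin{itemize}
\item[(i)] $D$ is a subset of a finite-dimensional normed space, with the induced metric;
\item[(ii)] $\eta$ is doubling;
\item[(iii)] for every $r>0$, the mass $\eta(B(y,r))$ does not depend on $y$.
\end{itemize}
\end{lem}

\begin{proof}
Let $f \sim 0$, so that for a.e.\ $y$ we have $A_r f(y)=0$ for all $r>0$. We must show that $f=0$. In cases (i) and (ii) this follows from the differentiation theorem, which says that $A_r f \to f$ $\eta$-a.e.\ as $r \downarrow 0$. See \cite[\S\S 2.8--2.9]{Federer} for (i) and \cite[Thm.~1.8]{Heinonen} for (ii).

In case (iii) we argue as in \cite{Chr}. The common mass of the balls of radius $r$ is positive, since $D$ is separable, and $A_r$ has a symmetric kernel. So for every bounded continuous $\psi$,
\[
0 = \int_D \psi \, A_r f \, d\eta = \int_D f \, A_r \psi \, d\eta \longrightarrow \int_D f\psi \, d\eta
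\quad \mbox{as } r \downarrow 0,
\]
by dominated convergence. Hence $f=0$.
\end{proof}

\end{document}
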